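\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\nz}[1]{\|#1\|_{\mathbb Z}}

\begin{document}
\title{The Simplest Piston Problem: A $7/4$ Law for the Crossing Times of a Heavy Piston}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tail of the distribution of times between midpoint crossings for a piston of mass $M\gg1$ that separates two elastic light particles. A random walk argument of Hurtado and Redner gives a density with exponent $-3/2$. We prove that a different law holds for a heavy piston in a time window that grows as a power of $M$. In the equilibrium ensemble of crossings, and for $11\sqrt M\le t\le M^{1/2+\kappa}$, the probability that a crossing interval exceeds $t$ is $M^{-3/8}t^{-3/4}$, up to powers of $\ln(t/\sqrt M)$. Here $\kappa>0$ is a small constant. The density exponent in this window is thus $-7/4$. The reason is that resonances between the light particles drive the adiabatic invariants along a quasiperiodic walk, whose span after $n$ piston periods is only about $M^{-3/4}n^{1/4}$. It also follows that a piston trapped on one side of the midpoint typically stays there for a time of at least $M^{5/4+\kappa/2}$.
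\end{abstract}
\maketitle

\section{INTRODUCTION}

The adiabatic piston is a standard test of how mechanics produces equilibrium \cite{Callen}. A heavy movable wall separates two gases, and energy can pass between them only through the motion of this wall. When the number of gas particles is fixed and the piston mass $M$ is large, the early motion is well understood. Sinai found that the piston oscillates in an effective potential, with a period of order $\sqrt M$ \cite{Sinai,NS}. Wright proved that this description is accurate to $O(M^{-1/2})$ over a bounded number of periods \cite{Wright} (see also \cite{GN}). These results show that the adiabatic invariants change very little, but they do not describe the change.

Hurtado and Redner \cite{HR} examined the smallest version of the problem. Two particles of mass $m_1=m_3=1$ and a piston of mass $m_2=M$ move in the unit interval, with $0\le x_1\le x_2\le x_3\le1$ and all collisions elastic. They observed long excursions of the piston to one side of the interval. From simulations and a qualitative random walk argument, they concluded that the time between midpoint crossings has a density with tail $t^{-3/2}$, cut off at a time of order $M^2$. To our knowledge, no power law has been derived for this tail from the equations of motion.

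Here we give such a derivation, with no assumption of ergodicity or of random kicks. We obtain both the exponent and the mass dependence of the amplitude, and we find that the tail begins with exponent $-7/4$. Several earlier ideas enter the proof. The two-particle problem is solved by unfolding a wedge \cite{Redner}, and it has an exact adiabatic invariant \cite{SN}. Adiabatic invariants are known to jump on passage through a resonance \cite{NV,IN}. Dolgopyat and Fayad discovered that sums along a translation of the two-torus grow as $n^{1/4}$ when the Fourier coefficients decay as $|k|^{-3/2}$, in their study of the discrepancy of convex bodies \cite{DF}. Finally, persistence probabilities can be extracted from expected maxima \cite{Molchan,AGP}. Our contribution is to show that a sum of the Dolgopyat--Fayad type governs the fully coupled piston dynamics, and to deduce the crossing law.

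In the next section we state the result and two consequences. In Sec.~III we write the dynamics in coordinates that isolate the coupling between the light particles. In Sec.~IV we reduce the crossing problem to a family of orbits that graze the midpoint, and in Sec.~V we solve the reduced problem. Section VI compares the outcome with Ref.~\cite{HR}. The supporting lemmas are proved in the appendices.

\section{Crossing Times}

We fix the total energy to be 1 and sample crossings from the flux $\nu$ of the microcanonical measure through $x_2=1/2$. Thus $x_1$ and $x_3$ are uniform in their halves of the interval, and $(v_1,\sqrt M v_2,v_3)$ is distributed on the sphere of radius $\sqrt2$ with weight $|v_2|$. This probability measure is invariant under the map from one crossing to the next. Under the mixing hypothesis of Ref.~\cite{HR}, it is the ensemble sampled by one long trajectory. We ignore the null set of trajectories with simultaneous collisions. Let $\tau$ be the time until the next crossing, and let $Q(t)=\nu(\tau>t)$.

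\medskip\noindent\textbf{Theorem.} \emph{There are constants $\kappa,c,C>0$ such that, for all sufficiently large $M$ and all $11\sqrt M\le t\le M^{1/2+\kappa}$,}
\begin{equation}\label{main}
\frac{c}{\ln^3(t/\sqrt M)}\;\le\;\frac{Q(t)}{M^{-3/8}\,t^{-3/4}}\;\le\;C\ln(t/\sqrt M).
\end{equation}

A density $t^{-\mu}$ corresponds to $Q\sim t^{1-\mu}$. In this sense $\mu=7/4$, and $\mu=3/2$ is excluded in the stated window. The logarithms involve only the number of piston periods, so $Q$ is of exact order $M^{-3/4}$ when this number is fixed.

Equation (\ref{main}) also constrains much longer times. In equilibrium the piston has density $6x(1-x)$ \cite{HR} and mean speed $(2M)^{-1/2}$, so crossings occur at rate $\lambda=3/\sqrt{8M}$. By stationarity, the time $t_1$ of the first crossing from a microcanonical initial state has density $\lambda Q(t)$. Integration gives Kac's bound \cite{Kac} on the mean crossing interval, $\int\tau\,d\nu\le\sqrt{8M}/3$. Moreover, since $Q$ is monotone, Eq.~(\ref{main}) gives
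\begin{equation}\label{trap}
{\rm Prob}\big(11\sqrt M<t_1\le M^{5/4+\kappa/2}\big)\le C\big(M^{-3/4+\kappa}+M^{-\kappa/4}\ln M\big)\to0 .
\end{equation}
A positive fraction of equilibrium states have $t_1>11\sqrt M$, as we shall see in Sec.~III. Almost all of them therefore remain trapped beyond the time $M^{5/4+\kappa/2}$.

\section{Wedge Coordinates}

Let $\ep=M^{-1/2}$ and $\ell=\ln(1/\ep)$. We use the slow time $s=\ep t$, with primes for $d/ds$, and write $X=x_2$, $Y=1-X$, and $W=v_2/\ep$. The relation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $\ep$ and of the orbit, and $f\asymp g$ means that this holds in both directions. We write $e(x)=e^{2\pi ix}$, and $\nz{x}$ is the distance from $x$ to the nearest integer.

Up to a constant factor, the angular momenta in the two unfolded wedges are
\[
J_1=|Xv_1-x_1v_2|,\qquad J_3=|Yv_3-(1-x_3)v_2| .
\]
Each $J_i$ is unchanged by free flight and by all collisions of particle $i$. Define $\xi_1=\pm x_1/X$ and $\xi_3=\pm(1-x_3)/Y$, with the plus sign when the ratio is increasing. Then $\xi_i=\xi(\phi_i)$, where $\xi(\phi)=2(\phi-\lfloor\phi\rfloor)-1$ is a sawtooth and
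\begin{equation}\label{phase}
\phi_i'=\omega_i/\ep,\qquad \omega_1=\frac{J_1}{2X^2},\qquad\omega_3=\frac{J_3}{2Y^2}.
\end{equation}
Particle $i$ hits the piston when $\phi_i$ is an integer. Each such collision kicks the invariant of the \emph{other} particle. In terms of $K_1=\int dJ_1/X$ and $K_3=\int dJ_3/Y$, the collision law gives
\begin{equation}\label{kick}
dK_1=\frac{2}{M+1}\,\frac{J_3}{Y}\,\xi(\phi_1)\quad\text{when }\phi_3\in\mathbb Z,\qquad
dK_3=\frac{2}{M+1}\,\frac{J_1}{X}\,\xi(\phi_3)\quad\text{when }\phi_1\in\mathbb Z .
\end{equation}
If $J_i\lesssim\ep^2$, a kick may reverse the sign of $\xi_i$. We never use the phase $\phi_i$ in that situation, and the bound $|dK_i|\le\ep|dW|$ always holds.

To remove the jitter of the piston, introduce
\[
\tilde X=X+\tfrac12\ep^2(X\xi_1^2-Y\xi_3^2),\qquad
P=W\big[1+\tfrac12\ep^2(\xi_1^2+\xi_3^2)\big]+\ep\Big(\frac{\xi_1J_1}{X}-\frac{\xi_3J_3}{Y}\Big).
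\]
The combination $P+\frac12\ep^2(\xi_1^2+\xi_3^2)W=W+\ep[x_1v_1/X+(1-x_3)v_3/Y]$ is continuous at collisions, by momentum conservation. Differentiating between collisions, and using energy conservation, we obtain
\begin{equation}\label{exact}
\tilde X'=P,\qquad dP=F(X)\,ds-\tfrac12\ep^2(\xi_1^2+\xi_3^2)\,dW,\qquad P^2+U(X)=2+O(\ep^2),
\end{equation}
where $U(X)=J_1^2/X^2+J_3^2/Y^2$ and $F=-\frac12\partial_XU$. The first two equations are exact. The error in the third is uniform, because $J_1/X$ and $J_3/Y$ are bounded.

We also need a crude bound. The quantity $(1-x_3)v_3/Y$ jumps only at 2-3 collisions, by $-dW/\ep$, and its $t$ derivative is bounded while $Y\ge1/4$. All 2-3 collisions push the piston one way, all 1-2 collisions push it the other way, and $W$ is bounded. Hence, over a slow time $s$ during which $Y\ge1/4$,
\begin{equation}\label{crude}
\int|dW|\lesssim1+s,\qquad\int|dK_i|\lesssim\ep(1+s).
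\end{equation}

Whether the piston can reach the midpoint is decided by
\[
h=2-U(1/2)=2-4(J_1^2+J_3^2),
\]
because $h=P^2+O(\ep^2)$ whenever $X=1/2$. In particular, states with $X<1/2$ and $h<-1$ have probability bounded below, and by Eq.~(\ref{crude}) they cannot cross by the time $11\sqrt M$.

\section{Grazing Orbits}

Freezing $J_1$ and $J_3$ and dropping the $\ep^2$ terms in Eq.~(\ref{exact}) gives Sinai's averaged motion, $X''=F(X)$ with $P^2+U=2$. Let $X_\pm$ be its turning points. The quartic $X^2Y^2(2-U)$ has its other two roots on either side of $[0,1]$, so that $P^2\ge2(X-X_-)(X_+-X)/(XY)$. The period therefore obeys $T\le\pi/\sqrt2$. If $X_+\ge1/2$, the same inequality and $X_-\gtrsim J_1$ give
\begin{equation}\label{int}
\oint\frac{ds}{X}\lesssim\ln\frac{2}{J_1},\qquad\oint\frac{ds}{X^b}\lesssim J_1^{1-b}\quad(b>1).
\end{equation}

A long excursion to the left begins near an averaged orbit that just touches the midpoint. These \emph{grazing orbits} have $h=0$, that is,
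\[
(J_1,J_3)=(\sin\alpha,\cos\alpha)/\sqrt2,\qquad0<\alpha<\pi/4,
\]
and we start them from $X=1/2$ at $s=0$. Put $r=\tan\alpha$, $A=|\pi/4-\alpha|$, and $z=X/Y$. The frequency ratio is $\rho=\omega_1/\omega_3=r/z^2$, and the energy equation factorizes as
\begin{equation}\label{P}
P^2=J_3^2(1-z)(3+z)\Big[1-\frac{\rho^2}{R(z)^2}\Big],\qquad R(z)^2=\frac{3+z}{z^2(1+3z)} .
\end{equation}
During each period $\rho$ rises monotonically from $r<1$ to a value $\rho_+>1$ and then returns. Since $-5/4\le d\ln R/d\ln z\le-1$, we have $\rho_+\asymp1/r$ and $|d\rho_+/d\alpha|\gtrsim1$.

We shall integrate over all grazing orbits in the variables $(z,\rho)$, for which $d\alpha\,ds\asymp z^2dz\,d\rho/|P|$. At fixed $\rho$, and for $b\ge0$,
\begin{equation}\label{dens}
\int\frac{z^b\,dz}{|P|}\lesssim(1+\rho)^{-b-1}\ln\Big(2+\frac1{|1-\rho|}\Big).
\end{equation}
The logarithm is absent if the integrand has an extra factor $1-z$. To see this for $\rho\le1$, use $1-\rho/R\ge1-\rho z$. For $\rho>1$, use $1-\rho/R\ge1-z/z_*$, where $R(z_*)=\rho$, $z_*\asymp1/\rho$, and $1-z_*\asymp\min(1,\rho-1)$.

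Along a grazing orbit the phases are $\psi_i+\Phi_i(s)$, with $\Phi_i=\ep^{-1}\int_0^s\omega_i$. In one period they advance by $\Omega_i/\ep$, where $\Omega_i=\oint\omega_i\,ds$. Appendix C shows that $\Omega_i\asymp1$, so that $T\asymp1$. We take $\psi$ uniform on the two-torus, and we write $\langle\cdot\rangle$ and $\|\cdot\|_2$ for the mean and the $L^2$ norm in $\psi$. Let $\bar K_i$ be the sums of the kicks (\ref{kick}) evaluated along the grazing orbit, with $M+1$ replaced by $M$. The size of these sums is controlled in Appendix A:

\medskip\noindent\textbf{Lemma 1.} \emph{There is a function $\sigma(\alpha)\ge\ep^2$ on $[\ep^{0.6},\pi/4)$, with $\int\sigma^2d\alpha\lesssim\ep^3\ell^C$, that has the following property. Replace $\xi$ in $\bar K_i$ by a function $\zeta$ of mean zero with $|\zeta|\lesssim1$ and Fourier coefficients $|\hat\zeta_p|\le b|p|^{-3/4}$. Then the increments over subintervals $I$ of one period satisfy $\big\|\sup_I|\bar K_i(I)|\big\|_2\lesssim b\sigma+\ep^2$.}
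\medskip

To first order, these kicks change $h$ after $j$ periods by
\begin{equation}\label{S}
S_j=-8\int_0^{jT}\big(J_1X\,d\bar K_1+J_3Y\,d\bar K_3\big).
\end{equation}
A piston that crosses with a small value $h=h_0>0$ should miss the midpoint on its next $n$ approaches if $h_0+S_j<0$ for $1\le j\le n$. Since $h_0$ is uniformly distributed near zero, we are led to
\[
d_n=\int_G d\alpha\,\Big\langle\big[\min_{1\le j\le n}(-S_j)\big]_+\Big\rangle,\qquad G=[\ep^\gamma,\pi/4-\ep^\gamma].
\]
Here $\gamma>0$ is a sufficiently small fixed number. In exponents such as $\ep^{-C\gamma}$, the constant $C$ never depends on $\gamma$. Appendix B justifies this reduction, including the feedback of the kicks on the phases and the orbits with $\alpha\notin G$:

\medskip\noindent\textbf{Lemma 2.} \emph{For $11\le\ep t\le\ep^{-\gamma/2}$ there are integers $N_\pm\ge2$, with $N_\pm\asymp\ep t$, such that}
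\[
c\,d_{N_+}-C\ep^{3/2+\gamma/3}\le Q(t)\le C\,d_{N_-}+C\ep^{3/2+\gamma/3}.
\]

\section{Effective Quasiperiodic Walk}

Because the grazing orbit is periodic,
\[
S_j=\sum_{i=0}^{j-1}g(\psi+i\Omega/\ep),\qquad g=S_1 .
\]
This is a walk with stationary increments of mean zero. Let $m_n=\int_Gd\alpha\,\langle\max_{0\le j\le n}S_j\rangle$. We have
\[
\max_{0\le j\le n}S_j=\max_{1\le j\le n}S_j+\big[\min_{1\le j\le n}(-S_j)\big]_+ ,
\]
and by stationarity the first term on the right contributes $m_{n-1}$. Thus
\begin{equation}\label{dm}
d_n=m_n-m_{n-1}.
\end{equation}
We shall show, for $n$ between a large constant and $\ep^{-\gamma/3}$, that
\begin{equation}\label{m}
\ep^{3/2}n^{1/4}\lesssim m_n\lesssim\ep^{3/2}n^{1/4}\ln n .
\end{equation}
The upper bound holds from $n=2$.

We begin with the Fourier series of $g$. Since $\xi(\phi)=\sum_{p\ne0}i\,e(p\phi)/(\pi p)$, the coefficient of $e(p\psi_1-q\psi_3)$ is
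\begin{equation}\label{ghat}
\hat g_k=-\frac{16i\ep}{\pi}J_1J_3\int_0^T\Big(\frac{z\omega_3}{p}-\frac{\omega_1}{zq}\Big)\,e(p\Phi_1-q\Phi_3)\,ds,\qquad k=(p,q).
\end{equation}
A term with a vanishing denominator is omitted. The phase is stationary at the resonance $\rho=q/p$.

Call a part of $g$ \emph{small} if its $L^2$ norm, integrated over $\alpha$, is $O(\ep^{3/2+\gamma/3})$. Such a part changes $m_n$ by $O(\ep^{3/2})$. The modes with $|k|>\ep^{-4\gamma}$ form a small part. Indeed, consider either term of Eq.~(\ref{ghat}). Modes for which its integer denominator exceeds $\ep^{-2\gamma}$ in magnitude are controlled by Lemma 1 with $b=\ep^{\gamma/2}$, after a summation by parts to insert the weight $X$ or $Y$. The other modes are far from resonance, because $\rho^{\pm1}\lesssim\ep^{-\gamma}$ on $G$. One integration by parts bounds their total norm by $O(\ep^2)$.

Next we delete from $G$ those $\alpha$ for which one of the remaining ratios $q/p$ lies within $\ep^{9\gamma}$ of $r$ or $\rho_+$. We also delete the $\ep^\gamma$-neighborhood of the finite set in Lemma 3 below. The deleted set has measure $O(\ep^\gamma)$, so its contribution is small by Lemma 1 and the Cauchy--Schwarz inequality. Call the remainder $G'$.

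On $G'$, integration by parts gives $\hat g_k=O(\ep^{2-C\gamma})$ unless $r<q/p<\rho_+$. In the latter case there are two stationary points, placed symmetrically about $s=T/2$. At each of them the phase has second derivative of magnitude $2|q\omega_3P|/(\ep XY)$. The method of stationary phase \cite{Stein} yields
\begin{equation}\label{ak}
|\hat g_k|=\ep^{3/2}a_k\,|\cos(\vartheta_k\pm\pi/4)|+O(\ep^{2-C\gamma}),\qquad
a_k=\frac{16}{\pi}\,\frac{J_1J_3^{3/2}(1-z^2)}{|p|\,|qzP|^{1/2}} .
\end{equation}
Here $z$ and $P$ are evaluated at the resonance, and $\vartheta_k/2\pi$ is the change of $p\Phi_1-q\Phi_3$ between $T/2$ and the resonance. Note that $\vartheta_{2k}=2\vartheta_k$, and that the sign in the cosine is the same for $k$ and $2k$. The error terms form a small part. We set $a_k=0$ for nonresonant modes. At fixed $\rho=q/p$ we have $J_1\asymp\rho z^2$ and $d\alpha\asymp\rho z\,dz$, so Eq.~(\ref{dens}) gives
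\begin{equation}\label{a2}
\int a_k^2\,d\alpha\lesssim\frac{\rho^3}{p^2|q|}\int\frac{z^4(1-z)^2}{|P|}\,dz\lesssim\frac{q^2}{(|p|+|q|)^5}\lesssim|k|^{-3}.
\end{equation}

Summing over $j$ periods multiplies $\hat g_k$ by $\sum_{i<j}e(i\theta_k)$, where $\theta_k=(p\Omega_1-q\Omega_3)/\ep$. This factor is at most $\min(j,1/\nz{\theta_k})$. The angles $\theta_k$ are equidistributed as $\alpha$ varies, as shown in Appendix C:

\medskip\noindent\textbf{Lemma 3.} \emph{There is a fixed finite set of values of $\alpha$ such that the following holds on any interval $I\subset G$ at distance at least $\ep^\gamma$ from that set. For every $k\neq0$, the measure of those $\alpha\in I$ for which $\theta_k$ lies modulo 1 in an arc of length $a$ is $a|I|+O(\ep^{1/4})$. For nonparallel $k,k'$ and arcs of lengths $a,a'$, the joint measure is $aa'|I|+O(\ep^{1/4})$. The errors are uniform in $k$ and $k'$.}
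\medskip

We can now prove the upper bound in Eq.~(\ref{m}). For each $k$, the set $G'$ splits into $O(\ep^{-C\gamma})$ intervals on which $a_k$ either vanishes or varies by at most a factor 2. Also $a_k\le\ep^{-C\gamma}$ there. Lemma 3 and Eq.~(\ref{a2}) therefore give, for $j\le n$,
\[
\int_{G'}a_k\min\big(n,\nz{\theta_k}^{-1}\big)\,d\alpha\lesssim\frac{\ln n}{|k|^{3/2}}+\ep^{1/5},\qquad
\int_{G'}a_k^2\min\big(j,\nz{\theta_k}^{-1}\big)^2d\alpha\lesssim\frac{j}{|k|^{3}}+\ep^{1/5}.
\]
The terms $\ep^{1/5}$ remain negligible after summation over $|k|\le\ep^{-4\gamma}$. By the first estimate, the modes with $|k|\le\sqrt n$ contribute $O(\ep^{3/2}n^{1/4}\ln n)$ to $m_n$. By the second estimate and Parseval's identity, the modes with $|k|>\sqrt n$ have increments over $j$ steps with mean square $O(\ep^3j/\sqrt n)$.

To pass to the maximum we use the Rademacher--Menshov inequality \cite{Moricz}. If $N\ge2$ random variables $Z_i$ satisfy $\mathbb E|\sum_{i\in I}Z_i|^2\le\sum_{i\in I}\mu_i$ for all intervals $I$, then
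\begin{equation}\label{RM}
\mathbb E\max_I\Big|\sum_{i\in I}Z_i\Big|^2\lesssim(\ln N)^2\sum_i\mu_i .
\end{equation}
Hence the high modes also contribute $O(\ep^{3/2}n^{1/4}\ln n)$.

For the lower bound, fix a compact interval $I_0\subset(0,\pi/4)$ that avoids the finite set of Lemma 3. Choose $c_0>0$ so that $[1-c_0,1]$ lies strictly inside $(r,\rho_+)$ throughout $I_0$. There are $\asymp n$ primitive vectors $k$ with $\sqrt n\le p\le2\sqrt n$ and $1-c_0\le q/p\le1$, and no two of them are parallel. For these vectors and their doubles, Eq.~(\ref{ak}) holds on all of $I_0$ with $a_k\asymp n^{-3/4}$.

Take $c_1>0$ small. By Lemma 3 and the first two terms of inclusion--exclusion, a fixed fraction of $I_0$ has $\nz{\theta_k}\le c_1/n$ for at least one such $k$. The geometric sums for both $k$ and $2k$ then exceed $n/2$ in modulus. The functions $\cos(\vartheta\pm\pi/4)$ and $\cos(2\vartheta\pm\pi/4)$ have no common zero, so one of these two Fourier coefficients of $S_n$ is $\gtrsim\ep^{3/2}n^{1/4}$ in modulus. Since $\langle|S_n|\rangle$ dominates every Fourier coefficient, and $\langle[S_n]_+\rangle=\frac12\langle|S_n|\rangle$, the lower bound in Eq.~(\ref{m}) follows.

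Finally, $d_n$ is nonincreasing. Equations (\ref{dm}) and (\ref{m}) thus give $d_n\le m_n/n\lesssim\ep^{3/2}n^{-3/4}\ln n$. With $n'=\lceil Cn\ln^4n\rceil$ and $C$ large, they also give $n'd_n\ge m_{n'}-m_n\gtrsim\ep^{3/2}n^{1/4}\ln n$. Therefore
\[
\ep^{3/2}n^{-3/4}(\ln n)^{-3}\lesssim d_n\lesssim\ep^{3/2}n^{-3/4}\ln n,\qquad2\le n\le\ep^{-\gamma/4}.
\]
The error in Lemma 2 is much smaller than the left side. Since $\ep^{3/2}(\ep t)^{-3/4}=M^{-3/8}t^{-3/4}$, this proves the theorem with $\kappa=\gamma/9$.

\section{Discussion}

We have shown that the long excursions of a heavy piston begin as a quasiperiodic phenomenon. Each resonance between the light particles changes the invariants by an amount of order $M^{-3/4}$. Successive periods largely cancel, so the span of the walk grows as $n^{1/4}$ and not as $n^{1/2}$. The survival probability is the growth rate of this span, which gives the density exponent $-7/4$ in place of $-3/2$. In addition, Kac's bound limits the equilibrium mean crossing interval to order $\sqrt M$. This is well below the estimate of about $M^{1.03}$ obtained in Ref.~\cite{HR} by integrating the fitted tail.

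The theorem has definite limits. We have not computed $\kappa$, the logarithms in Eq.~(\ref{main}) may be artifacts of the proof, and we have not determined the tail beyond $M^{1/2+\kappa}$. In particular, the result does not contradict the simulations of Ref.~\cite{HR}, which used $M\le1024$ and extended over thousands of periods.

A heuristic estimate, which we have not proved, suggests how the two laws fit together. After $n$ periods the important modes have $|k|\sim\sqrt n$. A change $M^{-3/4}n^{1/4}$ in the invariants shifts their accumulated phases by about $M^{-1/4}n^{7/4}$. Coherence should therefore be lost after $n\sim M^{1/7}$ periods, which is fewer than three for $M=1024$. If later stretches of this length act as independent steps, the exponent $-3/2$ is recovered at longer times, with a cutoff of order $M^{29/14}\approx M^{2.07}$. This lies between the value $M^2$ argued in Ref.~\cite{HR} and the value $M^{2.14}$ measured there. Establishing this crossover is an open problem.

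\appendix

\section{Size of the Kick Sums}

Here we prove Lemma 1. It suffices to treat half a period, on which $\rho$ and the weights are monotone. For $\bar K_1$, use $u=\Phi_3$ as the variable and write $\Phi_1=f(u)$. Then $df/du=\rho$, the weight is $w=J_3/Y$, and $u$ ranges over an interval of length $O(1/\ep)$. Parseval's identity gives
\[
\langle|\bar K_1(I)|^2\rangle=4\ep^4\sum_{p\ne0}|\hat\zeta_p|^2\sum_q\Big|\int_Iw\,e(pf-qu)\,du\Big|^2 .
\]
We use the first derivative test \cite{Stein}: if $w$ and $d\Theta/du$ are monotone and $|d\Theta/du|\ge\Delta$, then $|\int w\,e(\Theta)\,du|\lesssim\sup|w|/\Delta$. Since $\rho^{\pm1}\lesssim1/\ep$, the terms with $|q|>C|p|/\ep$ contribute $O(\ep)$ to the sum over $q$.

For any other $q$, cut $I$ into $O(\ln(|p|/\ep))$ pieces $I'$ on which both $w$ and $\Delta=|p\rho-q|+\ep$ vary by at most a factor 2. The integral over $I'$ is $\lesssim w\min(|I'|,1/\Delta)$, so its square is $\lesssim\int_{I'}w^2du/\Delta$. Applying the Cauchy--Schwarz inequality and summing over $q$, we find
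\[
\sum_q\Big|\int_Iw\,e(pf-qu)\,du\Big|^2\lesssim\ep+\ln^2\frac{|p|}{\ep}\int_I\frac{w^2\,du}{\nz{p\rho}+\ep}.
\]
Now apply Eq.~(\ref{RM}) to the increments over unit intervals in $u$. Each such interval contains at most one kick, of size $O(\ep^2)$. This proves the required bound with
\[
\sigma^2=C\ep^4\ell^2\sum_{p\neq0}|p|^{-3/2}\Big[1+\ln^2\frac{|p|}{\ep}\int\frac{w^2\,du}{\nz{p\rho}+\ep}\Big].
\]
For $\bar K_3$ we add the same expression with $u=\Phi_1$, $w=J_1/X\asymp\rho z$, and $1/\rho$ in place of $\rho$.

It remains to integrate over $\alpha$. For $\bar K_1$ we have $\ep w^2du\,d\alpha\asymp z^2dz\,d\rho/|P|$. By Eq.~(\ref{dens}), its density in $\rho$ is $\lesssim(1+\rho)^{-3}\ln(2+1/|1-\rho|)$. For $\bar K_3$ we have $\ep w^2du\,d\alpha\asymp\rho^3z^4dz\,d\rho/|P|$, whose density in the variable $1/\rho$ is $\lesssim(1+1/\rho)^{-5}\ln(2+1/|1-\rho|)$. In both cases the integral of $(\nz{p\rho^{\pm1}}+\ep)^{-1}$ against the density is $O(\ell^2)$, uniformly in $p$. Hence $\int\sigma^2d\alpha\lesssim\ep^3\ell^6$.

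\section{Reduction to Grazing Orbits}

Here we prove Lemma 2. Bars denote averaged orbits, and $K_i$ is measured from the initial time. A set of crossings is \emph{negligible} if its probability is $O(\ep^{3/2+\gamma/3})$.

By reflection symmetry we may take $W<0$ at the initial crossing. Let $h_0$ be the initial value of $P^2$, and define $\alpha\in(0,\pi/2)$ by the initial ratio $J_1/J_3=\tan\alpha$. At fixed $W$ we have $dx_i\,dv_i=d\xi_i\,dJ_i$. For $|W|\le1$ the energy determines $J_1^2+J_3^2$ smoothly, so $d\nu\asymp|W|\,dW\,d\alpha\,d\phi_1d\phi_3$. Because $P=W+O(\ep)$ and $\partial P/\partial W=1+O(\ep)$,
\begin{equation}\label{nu}
d\nu\asymp dh_0\,d\alpha\,d\phi_1\,d\phi_3\qquad(\ep^{1.6}\le h_0\le1/2).
\end{equation}
The crossings with $h_0<\ep^{1.6}$ are negligible.

\subsection{Prompt returns}

We first show that $\tau>11/\ep$ requires $h_0\lesssim\ep$. Suppose that $X<1/2$ for $0<s\le11$ and that $h_0\ge C\ep$ with $C$ large. By Eq.~(\ref{crude}), $h=h_0+O(\ep)$ throughout. The point $X_c=1/2+h_0/100$ then has $U(X_c)\le2-h_0/2$. Since $\partial_X^2U\ge6(J_1^2+J_3^2)=\frac32(2-h)$, convexity and Eq.~(\ref{exact}) give
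\[
-F(X)(X_c-X)\le\tfrac12P^2-\tfrac14h_0-\tfrac38(2-h)(X_c-X)^2+O(\ep^2).
\]
Put $y=X_c-\tilde X=(X_c-X)[1+O(\ep^2/h_0)]$, so that $h_0/200\le y\le1$. It follows that $-Fy-P^2/2\le-h_0/10-y^2/6$. For $w=\sqrt y$ this implies
\[
dw'+\tfrac1{12}w\,ds\le-\tfrac1{20}h_0\,ds+O(\ep^2h_0^{-1/2})\,|dW| .
\]
Multiply by $\sin(s/\sqrt{12})$ and integrate up to $s=\pi\sqrt{12}<11$. The left side becomes a positive multiple of the sum of the two end values of $w$. The right side is negative by Eq.~(\ref{crude}), which is a contradiction.

We may therefore assume that $h_0\lesssim\ep$. The crossings in this layer with $\alpha<\ep^{0.6}$ are negligible.

\subsection{Stability of the averaged motion}

\noindent\textbf{Lemma 4.} \emph{Follow an averaged orbit with $\bar J_1\asymp\alpha\ge\ep^{0.6}$ and $X_+\ge1/2$ for a bounded number of periods. Assume that it starts from $\bar X\ge0.4$ and keeps $\bar X\le0.6$. Let $\ep^2/\alpha\le H\le\ep^{0.9}$. Suppose that initially the phases agree and $X,P,J_1,J_3$ are within $H$ of their barred values. Then, with $L=\ep^{-\gamma^2}$ and for as long as $|K_i|\le H$,}
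\[
|X-\bar X|+|J-\bar J|\le LH,\quad|P-\bar P|\le\frac{LH}{\bar X},\quad|\phi_1-\bar\phi_1|\le\frac{LH}{\ep\bar X},\quad|\phi_3-\bar\phi_3|\le\frac{LH}{\ep}.
\]
\emph{The last inequality is asserted only for $\bar J_3\gtrsim1$.}
\medskip

To prove this, we treat the rattling of particle 1 as planar motion. Let $Z=\tilde Xe^{i\chi}$ with $\chi=\int J_1\tilde X^{-2}ds$, and define $\bar Z$ in the same way. We may assume $|Z-\bar Z|\le\bar X/10$, since the resulting bound is much stronger and the assumption is then never violated.

Summation by parts gives $|J-\bar J|\lesssim H$. From $Z'=(P+iJ_1/\tilde X)e^{i\chi}$ we get
\[
dZ'=e^{i\chi}\big[dP-J_1^2\tilde X^{-3}ds+i\,dJ_1/\tilde X\big].
\]
By Eqs.~(\ref{crude}) and (\ref{int}), interchanging $X$ and $\tilde X$ costs $O(\ep^2/\alpha)$ after integration. The same is true in $\chi$. The angle $\chi$ has bounded variation, so $\int e^{i\chi}dK_1=O(H)$. Equation (\ref{exact}) now gives
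\[
Z'(s)=Z'(0)+\int_0^sf(Z)\,ds+O(H),\qquad f(Z)=-\frac{\bar J_3^2}{(1-|Z|)^3}\frac{Z}{|Z|},
\]
while $\bar Z''=f(\bar Z)$. We have $|f(Z)-f(\bar Z)|\lesssim|Z-\bar Z|/\bar X$. For any fixed $b>0$, Gronwall's inequality and Eq.~(\ref{int}) yield
\[
|Z-\bar Z|+b|Z'-\bar Z'|\lesssim H\exp\int\Big(\frac1b+\frac{Cb}{\bar X}\Big)ds\lesssim H\alpha^{-Cb}.
\]
For $b$ small enough this is $o(LH)$. The bounds on $X$, $P$, and $\phi_1$ follow by taking polar components, since $\chi$ approximates the change in $2\ep\phi_1$. The bound on $\phi_3$ follows from Eq.~(\ref{phase}).

\subsection{Feedback of the kicks}

We next compare the true kicks with those on a grazing orbit with $\alpha\ge\ep^{0.6}$. Let $\eta_i=\phi_i-\bar\phi_i$, which vanish initially.

\medskip\noindent\textbf{Lemma 5.} \emph{Let $1\le n,\Lambda,1/\delta\le\ep^{-0.01}$ and $\ep^{1.6}\le H\le\ep^{0.95}$. For up to $n$ periods, and for as long as
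\begin{equation}\label{star}
|X-\bar X|+|J-\bar J|\le\Lambda H,\qquad|\eta_1|\le\frac{\Lambda H}{\ep\bar X},\qquad|\eta_3|\le\frac{\Lambda H}{\ep},
\end{equation}
we have $|K_i-\bar K_i|\le Cn\ell\delta H+\mathcal V$. Here $\mathcal V$ depends only on $\psi$, $\alpha$, and the parameters, and}
\[
\|\mathcal V\|_2\lesssim n\ell(\Lambda/\delta)^2\big[\sigma\min\{1,(\Lambda H/\ep\alpha)^{1/4}\}+\ep^2\big].
\]

For the proof, divide each period into blocks of length $\asymp\delta x/\Lambda$, where $x$ is the size of $\bar X$ in the block. By Eq.~(\ref{int}) there are $O(n\ell\Lambda/\delta)$ blocks. Pair each true collision with the barred collision that has the same integer phase. Their times differ by $O(\Lambda Hx/\alpha)$, which is much less than a block length. Their weights in Eq.~(\ref{kick}) have relative difference $O(\Lambda H/\alpha)$, which costs $O(\ep n\Lambda H/\alpha)$ in total. At any given time the unpaired kicks add up to $O(\ep^2+\ep\Lambda H/\alpha)$. Both errors are $o(\delta H)$.

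It remains to compare the arguments of $\xi$ in a pair. By the mean value theorem they differ by
\[
\Delta=\eta_1-\tilde\rho\,\eta_3\quad\text{for }K_1,\qquad\Delta=\eta_3-\eta_1/\tilde\rho\quad\text{for }K_3,
\]
where $\tilde\rho\asymp\alpha/x^2$ is the barred frequency ratio at an intermediate time. Equations (\ref{phase}) and (\ref{star}) give $|\eta_1'|\lesssim\Lambda H/(\ep x^2)$ and $|\eta_3'|\lesssim\Lambda H/\ep$. The relative variation of $\tilde\rho$ over a block is $O(\delta/\Lambda)$. Hence $\Delta$ varies over a block by at most $u/2$, and $|\Delta|\lesssim\Lambda u/\delta$, where
\[
u=\frac{C\delta H}{\ep x}\quad\text{for }K_1,\qquad u=\frac{C\delta Hx}{\ep\alpha}\quad\text{for }K_3 .
\]
Thus in each block $|\Delta-y|\le u$, where $y$ is one of $O(\Lambda/\delta)$ multiples of $u$.

The sawtooth has slope 2 and only downward jumps, so
\[
\xi(\phi+y+u)-4u\le\xi(\phi+\Delta)\le\xi(\phi+y-u)+4u .
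\]
All the weights are positive. Apart from the terms $4u$, the true sum over any initial part of a block therefore lies between two barred sums with constant shifts $y\pm u$. The terms $4u$ add up to $O(\delta H\int ds/\bar X)$ for $K_1$ and to $O(\delta H\int\alpha\,ds/\bar X^2)$ for $K_3$. Both are $O(n\ell\delta H)$.

Define $\mathcal V$ by summing, over both values of $i$, all blocks, and all possible shifts $y'=y\pm u$, the largest barred increment formed with $\zeta=\xi(\cdot+y')-\xi$. This $\zeta$ has $|\hat\zeta_p|\lesssim\min(1,|y'|^{1/4})|p|^{-3/4}$, and $|y'|\lesssim\Lambda H/(\ep\alpha)$. Lemma 1 completes the proof.

\medskip
Lemma 5 gives a tail bound. Suppose that Eq.~(\ref{star}) holds for as long as $|K_i|\le2H$, and choose $\delta=c/(n\ell)$. At the first time that some $|K_i|$ exceeds $H$, we must have $\mathcal V+|\bar K_i|\ge H/2$. By Lemma 1 and Chebyshev's inequality, for uniform $\psi$,
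\begin{equation}\label{tail}
{\rm Prob}\big(\sup|K_i|>H\text{ for some }i\big)\lesssim(n\ell\Lambda)^C\sigma^2/H^2 .
\end{equation}

\subsection{The first period}

Consider the averaged orbit that starts from $\bar X=1/2$ and $\bar P=-\sqrt{h_0}$ with the given $\alpha$. Its initial data match the true ones to $O(\ep^2)$. Within one period it reaches $1/2+D$, where $D=\min(X_+,0.6)-1/2$.

Suppose that $\tau>11/\ep$. Lemma 4 with $H=C\ep$ then forces $D\lesssim L\ep$. Now $U(1/2+D)-U(1/2)=h_0$, and $\partial_XU(1/2)$ has size $\asymp A$ and the sign of $\pi/4-\alpha$. Therefore $h_0\lesssim AD+D^2$, and also $A\lesssim D$ if $\alpha>\pi/4$. It follows that the long excursions with $\alpha>\pi/4-\ep^{0.3}$ have probability $O(L\ep^{1.6})$ and are negligible. For the others, $h_0/A\lesssim D\lesssim L\ep$.

Let $H=ch_0/(AL)$, with $c$ so small that $LH\le D/2$. The crossings with $H<\max(\ep^{1.6},\ep^2/\alpha)$ are negligible. For the rest, Lemma 4 shows that some $|K_i|$ must exceed $H$ within slow time $\pi/\sqrt2$, since otherwise the piston would cross.

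We now pass to the grazing orbit with the same $\alpha$. It has $\bar P=-\sqrt{h_0}$ at a time $s_0\asymp\sqrt{h_0}/A$. We reset the clock so that the true crossing occurs at $s_0$, and we choose $\psi$ so that the phases agree at that time. For fixed $(h_0,\alpha)$ this is a translation of the torus, so Eq.~(\ref{nu}) holds with $\psi$ in place of $\phi$. The slow variables differ initially by $O(h_0/A)=O(LH)$. Lemma 4 thus gives Eq.~(\ref{star}) with $\Lambda=CL^2$, and Eq.~(\ref{tail}) applies with bounded $n$. Apart from the negligible sets already removed,
\[
{\rm Prob}(\tau>11/\ep\mid h_0,\alpha)\lesssim\min\{1,\ep^{-C\gamma^2}\sigma^2/h_0^2\}.
\]
The integral of this bound over $\alpha\notin G$ is $\lesssim\ep^{-C\gamma^2}\int_{\alpha\notin G}\sigma\,d\alpha\lesssim\ep^{3/2+\gamma/2-C\gamma^2}$. Its integral over $h_0>\ep^{3/2-\gamma}$ is $\lesssim\ep^{3/2+\gamma-C\gamma^2}$. Both are negligible.

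\subsection{Many periods}

We are left with $\alpha\in G$ and $\ep^{1.6}\le h_0\le\ep^{3/2-\gamma}$. Consider $n\le\ep^{-\gamma}$ periods, and put $H=\ep^{3/2-\gamma'}$, where $\gamma'$ is a large fixed multiple of $\gamma$.

As long as $|K_i|\le2H$, summation by parts gives $|J-\bar J|\lesssim nH$. Apply Lemma 4 with $H_1=CnH/A$ in place of $H$. Since $\bar P'\asymp-A$ near the midpoint, the true $P$ changes sign within $O(LH_1/A)$ of the end of the period. The jumps of $P$ are $O(\ep^3)$, so at that moment $U(X)=2+O(\ep^2)$. This gives $|X-1/2|\lesssim nH/A$. We can therefore restart Lemma 4 at the turning point with the \emph{same} $H_1$. After $n$ restarts the accumulated time lag is $O(nLH_1/A)$. Integrating Eq.~(\ref{phase}), we obtain Eq.~(\ref{star}), and also $|P-\bar P|\le\Lambda H$, with $\Lambda=\ep^{-C\gamma}$. This $C$ does not depend on $\gamma'$.

Now use Eq.~(\ref{tail}), and then Lemma 5 with $\delta=\ep^{2\gamma'}$. Since $\Lambda H/(\ep\alpha)\le\ep^{0.4}$, we have $\int\langle\mathcal V\rangle\,d\alpha\lesssim\ep^{1.6-C\gamma'}$. Choose first the ratio $\gamma'/\gamma$ large and then $\gamma$ small. By Markov's inequality, for each $h_0$ we have
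\[
|K_i|\le H,\qquad|K_i-\bar K_i|\le\ep^{3/2+3\gamma}
\]
throughout the $n$ periods, outside a set of $(\alpha,\psi)$ of measure $O(\ep^{2\gamma})$. After integration over $h_0$ this exceptional set is negligible.

Away from the windows $|s-jT|\le\ep^{0.7}$ we have $1/2-\bar X\gtrsim A\ep^{1.4}\gg\Lambda H$, so no crossing occurs there. The time $s_0$ lies in the window $j=0$. In the rest of that window $F<0$ and $P\le-\ep^{0.8}/2$, so the piston keeps moving left. The kicks within any one window add up to $O(\ep^{1.7})$. Using $dJ_1=X\,dK_1$, $dJ_3=Y\,dK_3$, and summation by parts, we conclude that throughout the $j$th window
\[
h=h_0+S_j+O(\ep^{3/2+2\gamma}).
\]

Let $j\ge1$. If $h_0+S_j<-\ep^{3/2+\gamma}$, then $X=1/2$ is impossible in the window, because it would require $h\ge-C\ep^2$. Suppose instead that $h_0+S_j>\ep^{3/2+\gamma}$. At the moment in the window when $P$ changes sign, $U(X)=2+O(\ep^2)>2-h=U(1/2)$. Since $U$ is increasing there, $X>1/2$, and the piston has crossed.

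Take $N_-=\lfloor\ep t/3\rfloor$ and $N_+=\lceil C\ep t\rceil$, with $C$ large enough that $N_+T\ge\ep t+1$. Up to negligible sets, and within the remaining range of $h_0$, we have shown that
\[
\Big\{h_0<\min_{1\le j\le N_+}(-S_j)\Big\}\subset\{\tau>t\}\subset\Big\{h_0<\min_{1\le j\le N_-}(-S_j)\Big\}.
\]
The thresholds do not depend on $h_0$. Removing the restriction $h_0\le\ep^{3/2-\gamma}$ changes their integrals by at most $\ep^{-3/2+\gamma}\int\langle S_1^2\rangle\,d\alpha$, which is negligible by Lemma 1. Integration with Eq.~(\ref{nu}) proves Lemma 2.

\section{Equidistribution of the Phases}

Here we prove Lemma 3. Let $B(z)=z^2(3+z)-r^2(1+3z)$, and let $z_-$ be its only positive root. Equation (\ref{P}) gives
\[
\Omega_1=\int_{z_-}^1\frac{r\,dz}{z\sqrt{(1-z)B(z)}},\qquad\Omega_3=\int_{z_-}^1\frac{z\,dz}{\sqrt{(1-z)B(z)}} .
\]
The substitution $z=z_-+(1-z_-)\sin^2\beta$ shows that both functions continue analytically to $0<\alpha<\pi/2$. For $\alpha>\pi/4$ they describe the mirror orbits, so $\Omega_1(\pi/2-\alpha)=\Omega_3(\alpha)$. Elementary integrations give
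\[
\Omega(0^+)=\Big(\frac\pi2,\frac\pi3\Big),\qquad\Omega\Big(\frac\pi4\Big)=\Big(\frac\pi{\sqrt6},\frac\pi{\sqrt6}\Big),\qquad\Omega\Big(\frac\pi2{}^-\Big)=\Big(\frac\pi3,\frac\pi2\Big).
\]
In particular $\Omega_i\asymp1$. These three points are not collinear, because $5/12\ne1/\sqrt6$. Hence the analytic function $\mathcal W=\dot\Omega_1\ddot\Omega_3-\dot\Omega_3\ddot\Omega_1$, where dots denote $d/d\alpha$, does not vanish identically.

The $\Omega_i$ are periods of algebraic differentials on a family of punctured elliptic curves that depends algebraically on $r$. Such periods satisfy linear differential equations with regular singular points and quasi-unipotent local monodromy \cite{Katz}. Near $r=0$ each is therefore a finite sum $\sum_b(\ln r)^bf_b(r^{1/N})$, with $N$ an integer and $f_b$ meromorphic at 0. Their derivatives and $\mathcal W$ have the same form. Consequently $\mathcal W$ has finitely many zeros in $(0,\pi/4]$, and these form the finite set of the lemma. On any interval $I$ allowed by the lemma, $|\mathcal W|\ge\ep^{C\gamma}$, and the first three derivatives of $\Omega$ are bounded by $\ep^{-C\gamma}$.

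For a nonzero integer vector $m$, we can thus cut $I$ into $O(\ep^{-C\gamma})$ intervals, on each of which either $|m\cdot\dot\Omega|$ or $|m\cdot\ddot\Omega|$ exceeds $|m|\ep^{C\gamma}$. In the first case we integrate by parts. In the second we use van der Corput's bound, $|\int e(\Theta)|\lesssim(\min|\ddot\Theta|)^{-1/2}$ \cite{Stein}. This gives
\[
\Big|\int_Ie(m\cdot\Omega/\ep)\,d\alpha\Big|\lesssim\ep^{1/2-C\gamma},
\]
uniformly in $m$. Every nontrivial Fourier coefficient of the distribution of $\theta_k$ has this form. The same holds for the pair $(\theta_k,\theta_{k'})$ when $k$ and $k'$ are not parallel.

Finally we use the Erd\H os--Tur\'an--Koksma inequality \cite{KN}. For a measure of bounded mass on the circle or the two-torus, it bounds the discrepancy by a constant times $1/N+(\ln N)^2\hat\mu_N$, where $\hat\mu_N$ is the largest modulus of a nontrivial Fourier coefficient of order at most $N$. Taking $N\asymp\ep^{-1/4}$ proves Lemma 3.

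\begin{thebibliography}{99}
\bibitem{Callen} H. B. Callen, \emph{Thermodynamics} (Wiley, New York, 1960).
\bibitem{Sinai} Ya. G. Sinai, Theor. Math. Phys. {\bf121}, 1351 (1999).
\bibitem{NS} A. I. Neishtadt and Ya. G. Sinai, J. Stat. Phys. {\bf116}, 815 (2004).
\bibitem{Wright} P. Wright, Nonlinearity {\bf19}, 2365 (2006); arXiv:math/0605458.
\bibitem{GN} I. V. Gorelyshev and A. I. Neishtadt, arXiv:math/0503705.
\bibitem{HR} P. I. Hurtado and S. Redner, Phys. Rev. E {\bf73}, 016136 (2006); arXiv:cond-mat/0507485.
\bibitem{Redner} S. Redner, Am. J. Phys. {\bf72}, 1492 (2004).
\bibitem{SN} J. Skinner and A. Neishtadt, arXiv:2409.07458.
\bibitem{NV} A. Neishtadt and A. Vasiliev, arXiv:nlin/0511050.
\bibitem{IN} A. P. Itin and A. I. Neishtadt, arXiv:1112.3472.
\bibitem{DF} D. Dolgopyat and B. Fayad, Geom. Funct. Anal. {\bf24}, 85 (2014); arXiv:1206.4853.
\bibitem{Molchan} G. M. Molchan, Commun. Math. Phys. {\bf205}, 97 (1999).
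\bibitem{AGP} F. Aurzada, N. Guillotin-Plantard, and F. P\`ene, arXiv:1606.00236.
\bibitem{Kac} M. Kac, Bull. Amer. Math. Soc. {\bf53}, 1002 (1947).
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.
\bibitem{Moricz} F. M\'oricz, Z. Wahrsch. Verw. Gebiete {\bf35}, 299 (1976).
\bibitem{Katz} N. M. Katz, Publ. Math. IH\'ES {\bf39}, 175 (1970).
\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences} (Wiley, New York, 1974), Chap.~2.
\end{thebibliography}

\end{document}
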